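\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{Def}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{Rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\fG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Area minimizing graphs in conformal cones]{A short solution of the area minimizing problem in mean convex conformal cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of a theorem of Gao and Zhou. It states that in a mean convex conformal cone with the non-closed-minimal (NCM) property, under two conditions on the conformal factor, a $C^1$ graphical boundary spans exactly one area minimizing current, and this current is a minimal graph. We obtain the height estimate from a single limit of sublevel sets in the base. Minimality and uniqueness come from one explicit vector field. The solvability of the translating mean curvature equation, on which the original proof rests, is not assumed.
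\end{abstract}
\maketitle

\section{Introduction}
In this paper we revisit the area minimizing problem of Gao--Zhou \cite{GZ}. We begin with its setting.

\begin{Def}
Let $\Omega$ be a bounded domain with $C^2$ boundary in an $n$-dimensional Riemannian manifold $(N,\sigma)$, $n\geq2$. Let $I=(-\infty,A)$ with $A\leq+\infty$, and let $\phi\in C^2(I)$ be positive. The conformal cone $Q_\phi$ is $\Omega\times I$ with the metric $\phi^2(r)(\sigma+dr^2)$.
\end{Def}

Write $\bar Q_\phi=\bar\Omega\times I$. Let $\fG$ be the class of integer multiplicity $n$-currents whose support is a compact subset of $\bar Q_\phi$, and let $\bM$ be the mass in the conformal metric. Given $\psi\in C^1(\p\Omega)$ with $\psi<A$ and with graph $\Gamma$, the problem is to attain
\begin{equation}\label{problem}
\min\{\bM(T): T\in\fG,\ \p T=\Gamma\}.
\end{equation}
The natural candidate is the graph of a solution to
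\begin{equation}\label{dirichlet}
\dv\Big(\frac{Du}{\omega}\Big)=\frac{n\phi'(u)}{\phi(u)\,\omega}\ \text{ in }\Omega,\qquad u=\psi\ \text{ on }\p\Omega,
\end{equation}
where $\omega=\sqrt{1+|Du|^2}$. The conditions imposed on $\phi$ are
\begin{gather}
\phi'>0\text{ on }I,\quad \phi'/\phi\text{ is bounded on }(-\infty,a)\text{ for some }a<A,\tag{cA}\\
(\log\phi)''\geq0\text{ on }I.\tag{cB}
\end{gather}
There are also two conditions on $\Omega$. One is mean convexity, that is, $H_{\p\Omega}\geq0$ for the outward normal. The other is the following.

\begin{Def}
The domain $\Omega$ has the NCM property if $\bar\Omega$ contains no closed embedded minimal hypersurface. For $n>7$ such a hypersurface is allowed a closed singular set $S$ with $\cH^k(S)=0$ for all $k>n-7$.
\end{Def}

Our purpose is to reprove the main results of \cite{GZ} in full.

\begin{theorem}[Theorems 2.12 and 4.1 in \cite{GZ}]\label{thm:main}
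Let $\Omega$ be mean convex with the NCM property, and assume {\rm(cA)}. Then \eqref{dirichlet} has a solution $u\in C^2(\Omega)\cap C(\bar\Omega)$ for every continuous $\psi<A$. If {\rm(cB)} also holds, then $u$ is unique, and for $\psi\in C^1(\p\Omega)$ its graph is the unique solution of \eqref{problem}.
\end{theorem}

For convex Euclidean cones this goes back to Rad\'o \cite{Rado} and Tausch \cite{Tausch}. The proof in \cite{GZ} has two layers. The height estimate for \eqref{dirichlet} is taken from Zhou's existence theorem for the translating mean curvature equation \cite{Zhou19}, which requires a theory of generalized solutions with infinite values. Then \eqref{problem} is solved through a family of obstacle problems, using regularity at the corners of the obstacle, a maximum principle for $C^{1,\alpha}$ hypersurfaces and two sliding families of minimal graphs. Later Zhou \cite{Zhou22} gave a second approach to the Dirichlet problem, for a larger class of equations monotone in $u$. It combines the Perron method for an auxiliary equation with curvature estimates for almost minimal boundaries in $N\times\R$.

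We replace both layers. If solutions become arbitrarily deep, then some slab $\{k<u<k+1\}$ has arbitrarily small volume. Two integrations by parts, with errors bounded by this volume, show that the sets $\{u<k\}$ converge to a set which is almost minimal and stationary in all of $N$. This contradicts the NCM property, and contact with $\p\Omega$ needs no separate discussion. Once $u$ is known, we translate the normal of its graph vertically and multiply it by $\phi^n$. By (cB) the divergence of this field is nonnegative above the graph and nonpositive below it. This compares the graph directly with every competitor, so no minimizer has to be constructed or shown to be regular.

Several ideas are borrowed. That unbounded graphs produce special hypersurfaces in the base is familiar from \cite{Giusti,SY,Eichmair}, and it underlies \cite{Zhou19,Zhou22}. Almost minimality is derived from the normal field and the distance function in \cite{Eichmair,Zhou22}. Our passage to the limit in the first variation is modelled on the argument of Luckhaus--Modica \cite{LM} for phase transitions. The barrier is that of Serrin \cite{Serrin}, and the gradient estimate follows Korevaar \cite{Korevaar} (see also \cite{Spruck}). The vector field is a subcalibration as in De Philippis--Paolini \cite{DP}. Convexity of the weight is used in the same way by L\'opez \cite[Theorem 3.1]{Lopez} for Euclidean graphs and a class of competing hypersurfaces. For related weighted calibrations see \cite{Hieu,GZ2}.

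Beyond textbook facts on elliptic equations, BV functions and currents, we quote only the classical interior regularity of almost minimal sets (Theorem \ref{thm:reg}), which both earlier approaches also need. No result of \cite{GZ,Zhou19,Zhou22} is used.

The rest of the paper has three sections. In section 2 we prove the height estimate. In section 3 we solve \eqref{dirichlet}, and in section 4 we solve \eqref{problem}. Theorem \ref{thm:main} is the union of Theorems \ref{thm:dirichlet} and \ref{thm:minimizing}.

\section{Height estimates from the NCM property}
In this section we bound the height of graphs over an NCM domain. Mean convexity plays no role here.

\subsection{Preliminaries}
Working on each component, we assume that $\Omega$ is connected. After doubling a smooth compact neighborhood of $\bar\Omega$, we also assume that $N$ is closed and connected. We write $|E|$, $P(E)$ and $\lambda_E$ for the volume, perimeter and characteristic function of a set $E$. For a Caccioppoli set, $\p E$ is the support of $D\lambda_E$. The letters $c,C$ denote positive constants which may change from line to line.

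To a $C^2$ function $u$ we associate
\[
Z=\frac{Du}{\omega},\quad H=\dv Z,\quad a^{ij}=\sigma^{ij}-Z^iZ^j,\quad \cL u=a^{ij}u_{ij}=\omega H .
\]
The equation in \eqref{dirichlet} is then $\cL u=g(u)$ with $g=n\phi'/\phi$. Since $\la Z,Du\ra=\omega-1/\omega$, we have
\begin{equation}\label{basic}
\la Z,Du\ra\leq|Du|\leq\omega\leq\la Z,Du\ra+1 .
\end{equation}

Fix $d\in C^2(N)$ with $|Dd|\leq1$ which is positive in $\Omega$, negative outside $\bar\Omega$, and equal to the signed distance near $\p\Omega$. Fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. The cutoff $\rho_\eps=\chi(2-d/\eps)$ is supported in $\{d\geq\eps\}$ and tends pointwise to $\lambda_\Omega$ as $\eps\to0$. For small $\eps$,
\[
|D\rho_\eps|=\la D\rho_\eps,Dd\ra=(1-\rho_\eps)\Delta d-\dv\big((1-\rho_\eps)Dd\big).
\]
Multiply by $|v|$, where $v\in BV(N)$, and integrate by parts. With $C_0=\max|\Delta d|$ we get
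\begin{equation}\label{cutoff}
\int|v||D\rho_\eps|\leq\int(1-\rho_\eps)|Dv|+C_0\int(1-\rho_\eps)|v| .
\end{equation}
The same computation applies to compactly supported $v\in BV(N\times I)$. There we may insert a positive $C^1$ weight $w(r)$ in all three integrals, because $Dd$ is orthogonal to $\p_r$.

\begin{theorem}[\cite{Tamanini,DS}; see also Theorems 26.5 and 28.1 in \cite{Maggi}]\label{thm:reg}
Let $E\subset N$ be a Caccioppoli set. Suppose there is a constant $\Lambda$ with $P(E)\leq P(F)+\Lambda|E\Delta F|$ for all Caccioppoli sets $F\subset N$. Then $\p E$ is an embedded $C^{1,\alpha}$ hypersurface outside a closed set $S$. Here $S=\emptyset$ if $n\leq7$, and $\cH^k(S)=0$ for all $k>n-8$ if $n>7$.
\end{theorem}

\subsection{The height estimate}
We state the estimate on all large subdomains of $\Omega$, since $\Omega$ will later be approximated from inside.

\begin{theorem}\label{thm:height}
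Suppose $\Omega$ has the NCM property and $\beta>0$. There is $L=L(\Omega,\beta)>0$ with the following property. If $G$ is open, $\{d\geq1/L\}\subset G\subset\Omega$, and $u\in C^2(G)\cap C(\bar G)$ satisfies $|\cL u|\leq\beta$, then
\[
\max_{\bar G}|u|\leq\max_{\p G}|u|+L .
\]
\end{theorem}

\begin{proof}
Suppose that for every positive integer $j$ the choice $L=j+1$ fails for some $G_j,u_j$. Changing sign and adding a constant, we arrange that $\min u_j=0$ and $u_j>j+1$ on $\p G_j$. The hypothesis reads $\omega_j|H_j|\leq\beta$.

\emph{Step 1. The sublevel sets are not small.} This is the truncation argument of De Giorgi and Stampacchia. Drop the index $j$. For $0<t\leq1$ put
\[
V(t)=|\{u<t\}|,\qquad m(t)=\int_G(t-u)_+ .
\]
Then $0<m\leq V$, and $m'=V$ almost everywhere. Since $(t-u)_+$ has compact support in $G$, \eqref{basic} gives
\[
\int_{\{u<t\}}|Du|\leq\int_G(t-u)_+H+V\leq(\beta+1)V .
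\]
H\"older's inequality and the Sobolev inequality in $W^{1,1}_0(\Omega)$ now yield $m\leq CV^{1+1/n}$. Hence $(m^{1/(n+1)})'\geq c$. Integrating, we find $V(1)\geq m(1)\geq c_0>0$ with $c_0$ independent of $j$.

\emph{Step 2. An almost minimal limit.} One of the disjoint sets $\{k<u_j<k+1\}$, $k=1,\dots,j$, has volume at most $|\Omega|/j$. Subtract this $k$ from $u_j$ and put $S_j=\{0<u_j<1\}$. Now
\[
u_j>1\text{ on }\p G_j,\qquad |\{u_j<0\}|\geq c_0,\qquad |S_j|\to0 .
\]
The function $v_j=\chi(u_j)$ has compact support in $G_j$. Extend $v_j$ and $H_j$ by zero to $N$, and put $\eta=-\chi'\geq0$. By \eqref{basic},
\begin{equation}\label{energy}
\int|Dv_j|\leq-\int\la Z_j,Dv_j\ra+\int\eta(u_j)\leq\int v_jH_j+C|S_j| .
\end{equation}
So $v_j$ is bounded in $BV(N)$, and it takes only the values $0$ and $1$ outside $S_j$. Along a subsequence, $v_j\to\lambda_E$ in $L^1(N)$ for a Caccioppoli set $E\subset\Omega$ with $|E|\geq c_0$. We may also assume that $H_j\to H_\infty$ weakly-$*$ in $L^\infty(N)$. Here $|H_\infty|\leq\beta$, and $H_\infty=0$ outside $\Omega$. Lower semicontinuity and \eqref{energy} give
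\begin{equation}\label{upper}
P(E)\leq\liminf_j\int|Dv_j|\leq\limsup_j\int|Dv_j|\leq\int_EH_\infty .
\end{equation}

Let $F\subset N$ be any Caccioppoli set. For fixed $\eps$ and large $j$, the support of $\rho_\eps$ lies in $G_j$. As $|Z_j|\leq1$, integration by parts and \eqref{cutoff} give
\[
\int_F\rho_\eps H_j\leq\int\rho_\eps|D\lambda_F|+\int_F|D\rho_\eps|\leq P(F)+C_0\int_F(1-\rho_\eps).
\]
Let $j\to\infty$ and then $\eps\to0$. Since $F\setminus\Omega\subset E\Delta F$, we obtain
\begin{equation}\label{lower}
\int_EH_\infty\leq\int_FH_\infty+\beta|E\Delta F|\leq P(F)+(C_0+\beta)|E\Delta F| .
\end{equation}
By \eqref{upper} and \eqref{lower}, Theorem \ref{thm:reg} applies to $E$. The choice $F=E$ shows in addition that $\int|Dv_j|\to P(E)$.

\emph{Step 3. The limit is stationary.} Let $Y$ be a smooth vector field on $N$. For a tangent vector $e$ put $q(e)=\dv Y-\la D_eY,e\ra$. Drop the index $j$ again, and consider $\tilde Y=\omega Y-\la Du,Y\ra Z$. The two terms $D^2u(Z,Y)$ in its divergence cancel, and we find
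\[
\dv\tilde Y=\omega\,q(Z)-H\la Du,Y\ra,\qquad \la\tilde Y,Du\ra=\la Z,Y\ra .
\]
The field $\eta(u)\tilde Y$ has compact support in $G$, so the divergence theorem gives
\[
\int\eta(u)\,\omega\,q(Z)=\int\eta(u)H\la Du,Y\ra-\int\eta'(u)\la Z,Y\ra .
\]
All integrands vanish outside $S_j$, and $|H||Du|\leq\beta$. Thus the right side is $O(|S_j|)$. Let $e=Du/|Du|$, with $e=0$ where $Du=0$. By \eqref{basic},
\[
\big|\omega\,q(Z)-|Du|\,q(e)\big|\leq|\dv Y|+|DY| .
\]
Since $|Dv_j|=\eta(u_j)|Du_j|$, it follows that
\begin{equation}\label{variation}
\int q(e_j)|Dv_j|=O(|S_j|)\longrightarrow0 .
\end{equation}

Let $\Phi_t$ be the flow of $Y$. For a unit vector $e$, the Jacobian of $\Phi_t$ on $e^\perp$ is $J_t(e)=1+t\,q(e)+O(t^2)$, uniformly in $e$. Lower semicontinuity, a change of variables and \eqref{variation} give
\begin{align*}
P(\Phi_t(E))&\leq\liminf_j\int|D(v_j\circ\Phi_t^{-1})|\\
&=\liminf_j\int J_t(e_j)|Dv_j|\leq P(E)+Ct^2
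\end{align*}
for small $t$ of either sign. The left side is differentiable in $t$, so its derivative at $t=0$ vanishes.

Thus the regular part of $\p E$ is a stationary $C^{1,\alpha}$ hypersurface. By elliptic regularity it is smooth and minimal. The compact set $\p E\subset\bar\Omega$ is not empty, because $N$ is connected and $0<|E|<|N|$. In view of the bound on the singular set in Theorem \ref{thm:reg}, this contradicts the NCM property.
\end{proof}

\section{The Dirichlet problem in conformal cones}
In this section we pass from the height estimate to a solution by the classical method of a priori estimates.

\begin{theorem}\label{thm:dirichlet}
Let $\Omega$ be mean convex with the NCM property, and assume {\rm(cA)}. For each $\psi\in C(\p\Omega)$ with $\psi<A$, problem \eqref{dirichlet} has a solution $u\in C^2(\Omega)\cap C(\bar\Omega)$ with $u\leq\max_{\p\Omega}\psi$. Under {\rm(cB)} it has no other solution.
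\end{theorem}

\subsection{Gradient estimates}
We use the Leray--Schauder theorem in the following form \cite[Theorem 13.8]{GT}; its proof is the same on a manifold. Let $G\subset N$ be an open set with smooth nonempty boundary, and let $f\in C^\infty(N)$ and $\gamma\in C^\infty(\R)$. Suppose that the solutions $u\in C^\infty(\bar G)$ of
\begin{equation}\label{family}
\cL u=s\gamma(u)\ \text{ in }G,\qquad u=sf\ \text{ on }\p G,\qquad 0\leq s\leq1,
\end{equation}
form a bounded subset of $C^1(\bar G)$. Then there is such a solution for $s=1$.

\begin{lem}\label{lm:barrier}
Let $\Omega$ be mean convex, $f\in C^2(N)$ and $\beta,M>0$. There are $\delta>0$ and a smooth increasing function $h$ on $[0,\delta]$, with $h(0)=0$ and $h(\delta)\geq2M$, such that for all $s\in[-1,1]$
\begin{equation}\label{barrier}
\cL(sf+h(d))<-\beta,\quad \cL(sf-h(d))>\beta\quad\text{on }\{0\leq d\leq\delta\}.
\end{equation}
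This remains true if $d$ is replaced by any function sufficiently close to it in $C^2(N)$.
\end{lem}

\begin{proof}
On $\p\Omega$ we have $\Delta d=-H_{\p\Omega}\leq0$. Along the inward normal geodesics the derivative of $\Delta d$ is $-|D^2d|^2-\mathrm{Ric}(Dd,Dd)\leq C$. So in an inner collar $\Delta d\leq Cd$, $|Dd|=1$ and $D^2d(Dd,\cdot)=0$. Put
\[
h(t)=\kappa^{-1}\log(1+t/\tau),\qquad \kappa\geq1,\quad 0<\tau\leq\delta\leq1/(2\kappa),
\]
with $\delta$ so small that $\{0\leq d\leq\delta\}$ lies in the collar. On $[0,\delta]$ we have $h'\geq1$, $th'\leq1$ and $h''=-\kappa h'^2$.

Let $\omega$ and $a^{ij}$ be those of $b=sf+h(d)$. Then $h'/C\leq\omega\leq Ch'$ and $a^{ij}d_id_j\geq\omega^{-2}$. Hence
\[
\cL b=sa^{ij}f_{ij}+h'\Big(\Delta d-\frac{s^2D^2d(Df,Df)}{\omega^2}\Big)+h''a^{ij}d_id_j\leq C-\frac{\kappa}{C},
\]
where $C$ depends only on $\Omega$ and $f$. Choose $\kappa$ so that the right side is less than $-\beta$, then $\delta$, and then $\tau$ so that $h(\delta)\geq2M$. The second inequality in \eqref{barrier} follows from $\cL(-b)=-\cL b$. The last assertion holds by compactness, since the inequalities are strict.
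\end{proof}

Comparison with these barriers is elementary. If $|\cL u|\leq\beta$ and $\cL b<-\beta$, then $u-b$ has no interior maximum, since at such a point $Du=Db$ and $\cL u\leq\cL b$. The lower barrier is used symmetrically.

The next lemma contains both the global and the interior gradient estimate.

\begin{lem}\label{lm:gradient}
Let $u\in C^\infty(\bar G)$ satisfy $\cL u=\gamma(u)$ and $|u|\leq M$, where $|\gamma|+|\gamma'|\leq\Lambda$ on $[-M,M]$. Let $\zeta\in C^2(N)$. There are $K,C>0$, depending only on $N,M,\Lambda,\zeta$, such that $\xi=e^{K(u+\zeta)}-1$ satisfies
\[
\xi\omega\leq\max\{C,\max_{\p G}\xi\omega\}\quad\text{on }\bar G .
\]
\end{lem}

\begin{proof}
We have $\omega_i=Z^ku_{ki}$ and $Z^k_{;j}=a^{kl}u_{lj}/\omega$. Commuting covariant derivatives gives
\[
a^{ij}\omega_{ij}=\omega^{-1}a^{ij}a^{kl}u_{ki}u_{lj}+a^{ij}Z^ku_{kij}\geq a^{ij}Z^ku_{ijk}-C\omega .
\]
Differentiating the equation in the direction $Z$ gives
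\[
a^{ij}Z^ku_{ijk}=\gamma'(u)\la Z,Du\ra+2\omega^{-1}a^{ij}\omega_i\omega_j .
\]
Together these imply $a^{ij}(1/\omega)_{ij}\leq C_1/\omega$ with $C_1=C_1(N,\Lambda)$.

Suppose $\xi\omega$ attains a positive maximum $m$ at an interior point. There $\xi-m/\omega$ attains its maximum $0$, so $a^{ij}\xi_{ij}\leq C_1m/\omega=C_1\xi$. Expand $\xi_{ij}$, divide by $e^{K(u+\zeta)}$ and use $a^{ij}u_j=u^i/\omega^2$. This gives
\[
K^2\,\frac{|Du|^2-2|Du||D\zeta|}{\omega^2}\leq C_1+C_2K ,
\]
where $C_2=C_2(\Lambda,\zeta)$ is a bound for $|\gamma(u)+a^{ij}\zeta_{ij}|$. Fix $K$ with $K^2\geq2(C_1+C_2K)$. Then $|Du|\leq1+4|D\zeta|$ at this point, and so $m\leq C$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:dirichlet}}
\begin{proof}
We approximate the equation, the boundary data and the domain at the same time. Put $B=\max_{\p\Omega}\psi$ and $\bar g(r)=g(\min\{r,B\})$. By (cA), $0<\bar g\leq\beta$ for some $\beta$. Since $\bar g$ is locally Lipschitz, mollification gives smooth functions $g_j$ with $|g_j|\leq\beta$ which converge locally uniformly to $\bar g$ and have locally uniformly bounded derivatives. Extend $\psi$ continuously to $N$, and choose smooth $\psi_j$ with $|\psi_j-\psi|\leq1/j$. Take $L$ from Theorem \ref{thm:height} and set $M=\max_N|\psi|+1+L$.

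Let $\delta_j,h_j$ be given by Lemma \ref{lm:barrier} for $f=\psi_j$. Choose a smooth $d_j$ with $d-1/j<d_j<d$, so close to $d$ in $C^2$ that $0$ is a regular value of $d_j$ and \eqref{barrier} holds for $\psi_j,h_j,\delta_j,d_j$. Then $\Omega_j=\{d_j>0\}$ is smooth and $\{d\geq1/j\}\subset\Omega_j\subset\subset\Omega$.

Fix $j\geq L$, and let $u$ solve \eqref{family} with $(G,f,\gamma)=(\Omega_j,\psi_j,g_j)$. Theorem \ref{thm:height} gives $|u|\leq M$. Comparison with the barriers gives $|u-s\psi_j|\leq h_j(d_j)$ on $\{0\leq d_j\leq\delta_j\}$, which bounds $|Du|$ on $\p\Omega_j$. Lemma \ref{lm:gradient} with $\zeta\equiv M+1$ then bounds $|Du|$ on $\bar\Omega_j$, independently of $s$ and $u$. Hence there is a solution $u_j$ for $s=1$, and $|u_j|\leq M$.

Given a compact subset of $\Omega$, take $\zeta=M+1$ on it and $\zeta=-M$ near $\p\Omega$. For large $j$ we have $\xi\leq0$ on $\p\Omega_j$, so Lemma \ref{lm:gradient} bounds $|Du_j|$ on this subset uniformly in $j$. By the interior H\"older gradient and Schauder estimates \cite[Theorems 13.6 and 6.2]{GT}, a subsequence converges in $C^2_{loc}(\Omega)$ to a solution of $\cL u=\bar g(u)$.

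For $j\geq i$ we have $|u_j-\psi_i|\leq2/i$ on $\p\Omega_j$. Compare $u_j$ with $\psi_i\pm(2/i+h_i(d))$ on $\Omega_j\cap\{d<\delta_i\}$ and let $j\to\infty$. We obtain
\[
|u-\psi|\leq3/i+h_i(d)\quad\text{on }\{0<d<\delta_i\}
\]
for every $i$. Thus $u$ extends continuously to $\bar\Omega$ with boundary values $\psi$. As $\cL u>0$, it has no interior maximum. So $u\leq B$ and $\bar g(u)=g(u)$, which means that $u$ solves \eqref{dirichlet}.

Finally, (cB) says that $g'\geq0$. The difference of two solutions then satisfies a linear elliptic equation with locally bounded coefficients and nonpositive zeroth order coefficient. It vanishes by Hopf's maximum principle.
\end{proof}

\section{The area minimizing property}
In this section we solve \eqref{problem}. As the formulation by currents requires, $\Omega$ is oriented and $\Gamma$ carries the boundary orientation. We take $N$ oriented as well.

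\begin{theorem}\label{thm:minimizing}
Let $\Omega$ be mean convex with the NCM property, and assume {\rm(cA)} and {\rm(cB)}. Let $\psi\in C^1(\p\Omega)$ with $\psi<A$, and let $u$ be the solution of \eqref{dirichlet}. Then the current $T_0$ defined by the graph of $u$ attains the minimum in \eqref{problem}, and no other current does.
\end{theorem}

\begin{Rem}
Once $u$ is given, the proof of minimality uses only (cB). The proof of uniqueness needs in addition one point at which $H_{\p\Omega}>0$.
\end{Rem}

\subsection{From currents to Caccioppoli sets}
We compute in the product metric of $N\times I$, so that $\bM$ is the mass with weight $w=\phi^n$. Note that $w'=gw$. Extend $\psi$ to a $C^1$ function on $N$ with $\psi<A$, and put $u=\psi$ outside $\Omega$. Let $U=\{(x,r):r<u(x)\}$ be the subgraph, and let $W=\p\Omega\times I$ be the wall of the cone. For a Caccioppoli set $E\subset N\times I$ write
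\[
T_E=\p[[E]]|_{\bar Q_\phi},\qquad\text{so that}\quad \bM(T_E)=\int_{\bar Q_\phi}w|D\lambda_E| .
\]
We orient $N\times I$ so that boundaries of subgraphs have the orientation of $N$.

\begin{lem}\label{lm:graph}
We have $T_0\in\fG$ and $\p T_0=\Gamma$. Moreover $U$ is a Caccioppoli set, $|D\lambda_U|(W)=0$ and $T_0=T_U$.
\end{lem}

\begin{proof}
Let $z=u-\psi$. The function $z_\eps=\sgn(z)(|z|-\eps)_+$ is Lipschitz with compact support in $\Omega$, and $H=g(u)/\omega$ is bounded. Therefore
\[
\int_{\{|z|>\eps\}}\la Z,Du-D\psi\ra=-\int_\Omega Hz_\eps\leq C .
\]
By \eqref{basic}, $\int_{\{|z|>\eps\}}|Dz|$ is bounded independently of $\eps$. Hence $\psi+z_\eps\to u$ uniformly and in $W^{1,1}(N)$. In particular $T_0$ has finite mass and $U$ is a Caccioppoli set. The graphs of $\psi+z_\eps$ over $\Omega$ have boundary $\Gamma$ and converge to $T_0$ as currents, so $\p T_0=\Gamma$. The remaining claims hold because $\p U\cap W=\Gamma$ is $\cH^n$-null.
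\end{proof}

The next lemma is the usual decomposition in codimension one. It has a counterpart in \cite[section 4]{GZ}.

\begin{lem}\label{lm:set}
Let $T\in\fG$ with $\p T=\Gamma$. There is a Caccioppoli set $E$, equal to $U$ outside a compact subset of $\bar Q_\phi$, such that $\bM(T_E)\leq\bM(T)$. Equality holds only if $T=T_E$.
\end{lem}

\begin{proof}
The cycle $T-T_0$ is supported in some $\bar\Omega\times[r_0,r_1]$ with $r_1<A$. Its projection to $N\times\{r_0\}$ is an $n$-cycle supported in a proper subset of a connected $n$-manifold. It is zero by the constancy theorem \cite[26.27]{Simon}. The homotopy formula \cite[26.22]{Simon} for the vertical homotopy thus gives $T-T_0=\p R$, where $R$ is an integer multiplicity $(n+1)$-current supported in $\bar\Omega\times[r_0,r_1]$.

Let $\theta$ be the multiplicity of $[[U]]+R$. It is an integer valued function of locally bounded variation, and $T=\p([[U]]+R)|_{\bar Q_\phi}$. With $E_k=\{\theta\geq k\}$, the coarea formula gives
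\[
T=\sum_{k\in\mathbb Z}T_{E_k},\qquad \bM(T)=\sum_{k\in\mathbb Z}\bM(T_{E_k}).
\]
Take $E=E_1$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:minimizing}}
\begin{proof}
On $Q_\phi$ define
\[
\nu=\frac{\p_r-Du(x)}{\omega(x)},\qquad X=w(r)\,\nu .
\]
Then $|X|=w$, and $\bM(T_0)=-\int_{Q_\phi}\la X,D\lambda_U\ra$ because $\nu$ is the outward normal of $U$ along the graph. By \eqref{dirichlet},
\[
\dv X=\frac{w(r)}{\omega(x)}\big(g(r)-g(u(x))\big).
\]

Let $T\in\fG$ with $\p T=\Gamma$. Take $E$ from Lemma \ref{lm:set} and put $v=\lambda_E-\lambda_U$. This function is nonnegative above the graph and nonpositive below it. By (cB) the same is true of $\dv X$. Therefore
\[
0\leq\int\rho_\eps v\dv X\leq-\int\rho_\eps\la X,Dv\ra+\int w|v||D\rho_\eps| .
\]
Since $v$ vanishes outside $\bar Q_\phi$, the weighted form of \eqref{cutoff} and Lemma \ref{lm:graph} give
\[
\limsup_{\eps\to0}\int w|v||D\rho_\eps|\leq\int_Ww|Dv|=\int_Ww|D\lambda_E| .
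\]
Letting $\eps\to0$ we conclude that
\begin{equation}\label{chain}
\bM(T_0)\leq-\int_{Q_\phi}\la X,D\lambda_E\ra+\int_Ww|D\lambda_E|\leq\bM(T_E)\leq\bM(T).
\end{equation}
So $T_0$ is a minimizer.

Now suppose $T$ is also a minimizer. Equality throughout \eqref{chain} gives $T=T_E$ and $D\lambda_E=-\nu|D\lambda_E|$ in $Q_\phi$. Regard $E\cap Q_\phi$ as a subset of $\Omega\times\R$, and use the coordinates $(x,t)$ with $t=r-u(x)$. The vector $\nu$ is normal to the level sets of $t$. Hence $\lambda_E$ is independent of $x$ and nonincreasing in $t$. As $E\Delta U$ is bounded, there is $t_0\in\R$ such that, up to a null set,
\[
E\cap Q_\phi=\{(x,r):x\in\Omega,\ r<u(x)+t_0\}.
\]

Suppose $t_0\neq0$. By the NCM property $\p\Omega$ is not minimal, so mean convexity provides $x_0\in\p\Omega$ with $H_{\p\Omega}(x_0)>0$. Put $p=(x_0,\psi(x_0)+t_0/2)$, a point of $W\setminus\Gamma$. Recall that $u$ is continuous and $E=U$ outside $\bar Q_\phi$. Thus near $p$ the set $E$ agrees with $Q_\phi$ if $t_0>0$, and with its complement if $t_0<0$. In both cases $T=\pm[[W]]$ near $p$.

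Let $\zeta\geq0$ be smooth, supported in a small neighborhood of $p$, and positive at $p$. For positive times the flow of $\zeta Dd$ maps $\bar Q_\phi$ into itself, fixes $\Gamma$ and preserves $r$. It changes the mass of $T$ at the initial rate
\[
\int_Ww\,\zeta\,\Delta d\;d\cH^n=-\int_Ww\,\zeta\,H_{\p\Omega}\;d\cH^n<0 .
\]
This is impossible for a minimizer. Hence $t_0=0$, so $E=U$ and $T=T_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DP} G.~De Philippis and E.~Paolini. A short proof of the minimality of Simons cone. {\em Rend. Semin. Mat. Univ. Padova}, 121:233--241, 2009.

\bibitem{DS} F.~Duzaar and K.~Steffen. $\lambda$ minimizing currents. {\em Manuscripta Math.}, 80(4):403--447, 1993.

\bibitem{Eichmair} M.~Eichmair. The Plateau problem for marginally outer trapped surfaces. {\em J. Differential Geom.}, 83(3):551--583, 2009.

\bibitem{GZ} Q.~Gao and H.~Zhou. The area minimizing problem in conformal cones. {\em arXiv:2001.06207}, January 2020.

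\bibitem{GZ2} Q.~Gao and H.~Zhou. The area minimizing problem in conformal cones, II. {\em arXiv:2009.09183}, 2020.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger. {\em Elliptic partial differential equations of second order}. Classics in Mathematics. Springer-Verlag, Berlin, 2001.

\bibitem{Giusti} E.~Giusti. {\em Minimal surfaces and functions of bounded variation}. Birkh\"auser, Basel, 1984.

\bibitem{Hieu} D.~T. Hieu. Some calibrated surfaces in manifolds with density. {\em arXiv:1004.0758}, 2010.

\bibitem{Korevaar} N.~Korevaar. An easy proof of the interior gradient bound for solutions to the prescribed mean curvature equation. {\em Proc. Sympos. Pure Math.}, 45, Part 2:81--89, 1986.

\bibitem{Lopez} R.~L\'opez. Stability of vertical and radial graphs in the Euclidean space with density. {\em arXiv:2505.01117}, 2025.

\bibitem{LM} S.~Luckhaus and L.~Modica. The Gibbs--Thompson relation within the gradient theory of phase transitions. {\em Arch. Rational Mech. Anal.}, 107(1):71--83, 1989.

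\bibitem{Maggi} F.~Maggi. {\em Sets of finite perimeter and geometric variational problems}. Cambridge University Press, Cambridge, 2012.

\bibitem{Rado} T.~Rad\'o. Contributions to the theory of minimal surfaces. {\em Acta Litt. Sci. Univ. Szeged}, 6:1--20, 1932.

\bibitem{SY} R.~Schoen and S.-T. Yau. Proof of the positive mass theorem. II. {\em Comm. Math. Phys.}, 79(2):231--260, 1981.

\bibitem{Serrin} J.~Serrin. The problem of Dirichlet for quasilinear elliptic differential equations with many independent variables. {\em Philos. Trans. Roy. Soc. London Ser. A}, 264:413--496, 1969.

\bibitem{Simon} L.~Simon. {\em Lectures on geometric measure theory}. Australian National University, Canberra, 1983.

\bibitem{Spruck} J.~Spruck. Interior gradient estimates and existence theorems for constant mean curvature graphs in $M^n\times\R$. {\em Pure Appl. Math. Q.}, 3(3):785--800, 2007.

\bibitem{Tamanini} I.~Tamanini. Boundaries of Caccioppoli sets with H\"older-continuous normal vector. {\em J. Reine Angew. Math.}, 334:27--39, 1982.

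\bibitem{Tausch} E.~Tausch. The $n$-dimensional least area problem for boundaries on a convex cone. {\em Arch. Rational Mech. Anal.}, 75(4):407--416, 1980/81.

\bibitem{Zhou19} H.~Zhou. Generalized solutions to the Dirichlet problem of translating mean curvature equations. {\em arXiv:1902.01512}, 2019.

\bibitem{Zhou22} H.~Zhou. A blow-up method to prescribed mean curvature graphs with fixed boundaries. {\em arXiv:2208.07213}, 2022.

\end{thebibliography}
\end{document}
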